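\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Rk}{Remark}

\begin{document}

\title{Finite-time extinction and optimal damping of a string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a unit string with fixed ends and a nonnegative viscous damping $a(x)u_t$, where $a$ is any Radon measure. We prove that $2/x$ and $2/(1-x)$ are the only dampings that bring all the solutions to rest in finite time. The extinction time is therefore never less than $2$, which answers a question of Freitas, Hefti and Siegl. We also maximize the decay rate under a constraint $\|a\|_{L^p}\le M$, $p>1$. Optimal dampings exist and tend to $2/x$, up to a reflection, as $M\to\infty$. The best rate grows at least like a power of $M$, whereas the dampings of Castro and Cox give at most a multiple of $\log M$. For $1<p\le 2$ its exact order is $M^{p/(3p-2)}$.
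\end{abstract}

\maketitle

\section{Introduction}
The solutions of a linear dissipative equation usually approach the rest state without ever reaching it. For a few PDE, however, they all vanish after a fixed time. This {\em finite-time extinction} amounts to an infinite decay rate, so it is the extreme case in any problem of optimal damping. One would like to know which dampings produce it, and how much damping is needed to come close to it.

The model case is the damped string
\begin{align}
&u_{tt}-u_{xx}+a(x)u_t=0, && 0<x<1,\ t>0,\label{I1}\\
&u(0,t)=u(1,t)=0, && t>0,\label{I2}\\
&(u(\cdot,0),u_t(\cdot,0))=(u^0,u^1)\in H^1_0(0,1)\times L^2(0,1).\label{I3}
\end{align}
By a {\em damping} we mean a nonnegative measure $a$ on the open interval $(0,1)$ which is finite on compact subsets. Point dampers and arbitrary singularities at the ends are thus allowed. (Most of the papers quoted below write $2a$ for our $a$.) Let $A_a$ be the generator of \eqref{I1}-\eqref{I3}, and let
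\[
\omega(a)=-\sup\{\re\la;\ \la\in\sigma(A_a)\}\in[0,+\infty].
\]
The exponential decay rate of $\|e^{tA_a}\|$ is at most $\omega(a)$. Cox and Zuazua \cite{CZ} proved that it equals $\omega(a)$ when $a$ is a function of bounded variation that is positive on some interval.

The best constant damping gives $\omega(a)=\pi$. Its perturbations were studied in \cite{CO}, and better dampings were found in \cite{F}. Castro and Cox \cite{CC} then proved that $\omega(2/(x+c))\to\infty$ as $c\to0$, and that for $a=2/x$ every solution vanishes for $t\ge2$. Freitas, Hefti and Siegl \cite{FHS} showed that $2/x$ is the only damping with empty spectrum in the family $2\alpha/x$, $\alpha>0$, and they posed two problems.
\begin{enumerate}
\item[(P1)] Is there an optimal damping under a restriction on $\|a\|_{L^p}$, and what is its shape?
\item[(P2)] Is there a damping for which all the solutions vanish after a time $T<2$?
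\end{enumerate}
Related work includes \cite{BRT,KR} on the spectrum generated by a point damper, \cite{MGT} on the optimization of such a damper, and \cite{BF} on the determination of a constant damping by its spectrum.

Finite-time stabilization was studied by Alabau-Boussouira, Perrollaz and Rosier \cite{APR} for a tree of strings. They tune a single damping coefficient at each node so that no wave is reflected there. The system for the Riemann invariants $u_t\pm u_x$ is then triangular, and the invariants vanish one after the other. For simple trees, they rule out other coefficients by exhibiting an eigenvalue. The damping $2/x$ can be viewed as a distributed form of this tuning. Indeed,
\[
\partial_t^2-\partial_x^2+\frac2x\,\partial_t=\Big(\partial_t+\partial_x+\frac1x\Big)\Big(\partial_t-\partial_x+\frac1x\Big),
\]
so that the modified invariant
\be\label{I4}
d=x(u_t-u_x)+u
\ee
solves $d_t+d_x=0$, $d(0,t)=0$. The fixed end $x=0$ has become {\em transparent}. Since a string with two transparent boundary conditions stops in time $1$, one could expect a positive answer to (P2).

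We shall see that the answer is negative. We shall also show that an end can be made almost transparent, on a wide band of frequencies, by a damping of moderate size. This leads to power laws in (P1). For $1<p\le\infty$ and $M>0$, set
\[
\omega_p(M)=\sup\{\omega(a);\ a\ge0,\ \|a\|_{L^p(0,1)}\le M\}.
\]
Our results are summarized as follows.

\begin{thm}\label{thm1}
{\rm (i)} All the solutions of \eqref{I1}-\eqref{I3} vanish after some time $T$ if, and only if, $a=2/x$ or $a=2/(1-x)$. The least such $T$ is $2$.

{\rm (ii)} Let $1<p\le\infty$. The supremum $\omega_p(M)$ is attained. As $M\to\infty$, the optimal dampings converge vaguely in $(0,1)$ to $2/x$, up to the reflection $x\mapsto1-x$.

{\rm (iii)} There are constants $c,C>0$, depending only on $p$, such that for $M$ large enough
\begin{align}
cM^{\frac{p}{3p-2}}&\le\omega_p(M)\le CM^{\frac{p}{3p-2}} &&\text{if }1<p\le2,\label{I5}\\
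cM^{\frac{p}{4p-4}}&\le\omega_p(M)\le CM^{\frac{p}{3p-2}} &&\text{if }2<p\le\infty.\label{I6}
\end{align}
\end{thm}

Thus $\omega_2(M)$ is of order $\sqrt M$, and the order of $\omega_\infty(M)$ lies between $M^{1/4}$ and $M^{1/3}$. The lower bounds are obtained with dampings of bounded variation, so (iii) holds for the decay rate of the semigroup as well. As far as we know, the best dampings previously available for large $M$ were those of \cite{CC}. They satisfy $\omega(2/(x+c))\le\log(1+1/c)$ (see \eqref{S1} below), which is $O(\log M)$.

Problem (P2) is completely solved by (i). Our answer to (P1) is asymptotic: we do not identify the optimal damping for a given $M$, and for $p>2$ the exact exponent remains open.

In Section 2, we define the semigroup and derive the constraints that a large $\omega(a)$ imposes on $a$. Section 3 contains the classification of the dampings with finite-time extinction and the convergence to $2/x$. The dampings giving the lower bounds are constructed in Section 4. The upper bound is proved in Section 5.

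\section{Well-posedness}
We write $H^1_0$ for $H^1_0(0,1)$ with the scalar product $\langle u,w\rangle=\int_0^1u'\bar w'dx$. Let $L$ be the inverse of $-d^2/dx^2$ with Dirichlet conditions, so that $\langle Lg,w\rangle=\int_0^1 g\bar w\,dx$. Let $\cH=H^1_0\times L^2(0,1)$ and $V_a=H^1_0\cap L^2(da)$. A pair $(u,v)\in H^1_0\times V_a$ belongs to $D(A_a)$ if there is $g\in L^2(0,1)$ with
\[
\langle u,w\rangle+\int v\bar w\,da=-\int_0^1g\bar w\,dx\qquad\forall w\in V_a,
\]
and then $A_a(u,v)=(v,g)$.

\begin{prop}\label{prop1}
For any damping $a$, $A_a$ generates a semigroup of contractions on $\cH$. Moreover:

{\rm (i)} $0\notin\sigma(A_a)$ if, and only if, $V_a=H^1_0$. In that case $\int u\bar w\,da=\langle K_au,w\rangle$ for a bounded operator $K_a\ge0$ on $H^1_0$, and $\la\notin\sigma(A_a)$ if, and only if, $I+\la K_a+\la^2L$ is invertible on $H^1_0$.

{\rm (ii)} If $\omega(a)>0$, then for every finite $s\in(0,\omega(a)]$
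\be\label{W1}
\int|u|^2da\le\frac1s\|u'\|_{L^2}^2+s\|u\|_{L^2}^2\qquad\forall u\in H^1_0,
\ee
the inequality being strict if $s<\omega(a)$ and $u\ne0$. Furthermore,
\be\label{W2}
\max\{a([t,2t]),\,a([1-2t,1-t])\}\le6+\frac{2}{t\,\omega(a)},\qquad0<t\le\tfrac14.
\ee

{\rm (iii)} If $K_{a_n}\to K_a$ in norm and $K_a$ is compact, then $\limsup\omega(a_n)\le\omega(a)$.
\end{prop}

The use of a self-adjoint family to locate the real spectrum, as in (ii), is classical; see e.g. \cite{FK}.

\begin{proof}
Taking $w=v$ shows that $A_a$ is dissipative, and $I-A_a$ is onto by the Lax--Milgram lemma in $V_a$. The Lumer--Phillips theorem applies.

(i) If $A_a$ is onto, then $V_a=H^1_0$. Conversely, if $V_a=H^1_0$, then $K_a$ exists by the closed graph theorem and $A_a^{-1}(f,g)=(-K_af-Lg,f)$. It remains to note that $I+\la K_a+\la^2L$ is a Schur complement in
\be\label{W3}
I-\la A_a^{-1}=\begin{pmatrix}I+\la K_a&\la L\\-\la&I\end{pmatrix}.
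\ee

(ii) The self-adjoint operators $I-sK_a+s^2L$ are invertible for $0\le s<\omega(a)$ and depend continuously on $s$. They are therefore positive definite, which gives \eqref{W1}. For \eqref{W2}, take $s=\min\{\omega(a),1/t\}$ and the piecewise affine function with $u(0)=0$, $u=1$ on $[t,2t]$ and $u=0$ on $[4t,1]$, or its mirror image. It satisfies $\|u'\|_{L^2}^2\le2/t$ and $\|u\|_{L^2}^2\le4t$.

(iii) The operator $A_a^{-1}$ is compact and it is the norm limit of the $A_{a_n}^{-1}$. Each nonzero point of its spectrum is isolated, and hence is a limit of points of $\sigma(A_{a_n}^{-1})$.
\end{proof}

An exponential solution $e^{\la t}\vp(x)$ of \eqref{I1} corresponds to a solution of
\be\label{E}
\vp''=(\la^2+\la a)\vp.
\ee
Here $\vp$ is continuous, and $\vp'$ is locally of bounded variation and is taken right-continuous. The Riemann invariants $R_\pm=\la\vp\pm\vp'$ satisfy
\be\label{R}
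R_\pm'=\pm\la R_\pm\pm\frac a2(R_++R_-).
\ee
By Gronwall's lemma,
\be\label{G}
(|R_+|+|R_-|)(x)\le(|R_+|+|R_-|)(y)\,e^{|\re\la|(x-y)+a((y,x])},\qquad y<x.
\ee
The Wronskian $[\vp,\psi]=\vp'\psi-\vp\psi'$ of two solutions of \eqref{E} is constant.

\section{Finite-time extinction}
\begin{thm}\label{thm2}
For a damping $a$, the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $e^{TA_a}=0$ for some $T>0$;
\item[(ii)] $\sigma(A_a)=\emptyset$;
\item[(iii)] $a=2/x$ or $a=2/(1-x)$.
\end{enumerate}
When they hold, $e^{TA_a}=0$ if, and only if, $T\ge2$.
\end{thm}

\begin{Rk}
Atoms of mass $2$ need a separate treatment in the proof. After time reversal, an atom of mass $m$ is a node with $k=2$ edges and coefficient $\alpha=m$ in the notation of \cite{APR}, and $\alpha=k$ is exactly the ill-posed case found there. Some waves do disappear at such an atom, as is known from \cite{BRT}.
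\end{Rk}

\begin{proof}
By \cite{CC}, (iii) implies that $e^{TA_a}=0$ for $T\ge2$. If $e^{TA_a}=0$, then $\int_0^Te^{-\la t}e^{tA_a}dt$ is the inverse of $\la-A_a$ for every $\la$, so that (ii) holds. By \eqref{W3}, we also get
\[
\|(I-sK_a+s^2L)^{-1}\|\le1+sTe^{sT},\qquad s>0.
\]
For $a=2/x$, the function $xe^{-sx}$ solves \eqref{E} with $\la=-s$. Let $u=\chi(x)xe^{-sx}$, where $\chi$ is smooth and real, $\chi=1$ on $[0,1-\epsilon]$ and $\chi(1)=0$. Then
\[
\langle(I-sK_a+s^2L)u,u\rangle=\int_0^1(\chi')^2x^2e^{-2sx}dx\le Ce^{-2s(1-\epsilon)},
\]
while $\langle u,u\rangle\ge c/s$ for large $s$. Hence $T\ge2(1-\epsilon)$ for all $\epsilon>0$, and $T\ge2$.

It remains to prove that (ii) implies (iii). By \eqref{W2}, (ii) yields
\be\label{F1}
\sup_{0<t\le1/4}\big(a([t,2t])+a([1-2t,1-t])\big)<\infty.
\ee
Consider for the moment any damping satisfying \eqref{F1}. Then $\int_{(0,t]}x\,da\le Ct$ and $a([t,1-t])\le C\log(1/t)$ for $t\le1/4$. The Volterra equation
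\[
\vp(x,\la)=x+\int_{(0,x)}(x-y)\vp(y,\la)\,(\la^2dy+\la\,da(y))
\]
is solved by iteration. It defines a solution of \eqref{E} with $\vp(0)=0$, $\vp'(0)=1$, which is entire in $\la$. For $|\la|\ge4$ and $x\le1/|\la|$, the iteration gives $|\vp|\le Cx$ and $|\vp'|\le C$. Applying \eqref{G} with $y=1/|\la|$, we obtain
\be\label{F2}
|\vp(x,\la)|+|\vp'(x,\la)|\le C(1+|\la|)^Ce^{|\re\la|x},
\ee
locally uniformly in $x\in[0,1)$. Let $\psi$ be the solution with $\psi(1)=0$, $\psi'(1)=-1$ constructed in the same way. It satisfies \eqref{F2} with $1-x$ in the exponent. Set
\[
D(\la)=[\vp,\psi],\qquad P(x,\la)=e^{-\la x}\vp(x,\la),\qquad\tilde P(x,\la)=e^{-\la(1-x)}\psi(x,\la).
\]
We say that $a$ is {\em matched} if \eqref{F1} holds and $D$ has no zero. If $D(\la)=0$, then $\vp$ is a multiple of $\psi$, so $\vp\in H^1_0$. Under (ii) we would then have $(I+\la K_a+\la^2L)\vp=0$, which is impossible. Hence (ii) implies that $a$ is matched.

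We recall two facts from function theory; see \cite[Chapters 6 and 7]{Boas}. Let $f\not\equiv0$ be entire, of exponential type, and polynomially bounded on $\{\re\la\ge0\}$. Let $\tau=\limsup_{s\to+\infty}s^{-1}\log|f(-s)|$.
\begin{enumerate}
\item[(a)] (Phragm\'en--Lindel\"of) If $\tau\le0$, then $f$ is a polynomial. If $|f|\le C$ on $i\R$, then $|f(-s)|\le Ce^{\tau s}$ for $s>0$.
\item[(b)] (Ahlfors--Heins) $s^{-1}\log|f(-s)|\to\tau$ as $s\to+\infty$ outside a set of finite logarithmic length.
\end{enumerate}
By \eqref{F2}, they apply to $P(x,\cdot)$ and $\tilde P(x,\cdot)$. We denote the corresponding numbers $\tau$ by $\tau(x)$ and $\tilde\tau(x)$. We also introduce the following closed subsets of $(0,1)$:
\[
Z=\{x;\ P(x,\cdot)\equiv x\},\qquad\tilde Z=\{x;\ \tilde P(x,\cdot)\equiv1-x\}.
\]

\begin{lem}\label{lem1}
Let $a$ be matched. Then $D(\la)=e^\la$, $a$ has infinite total mass, and $Z\cap\tilde Z=\emptyset$. Moreover, $\tau(x)\le0$ implies $x\in Z$, and $\tilde\tau(x)\le0$ implies $x\in\tilde Z$.
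\end{lem}
\noindent{\em Proof of Lemma \ref{lem1}.} We have $D(0)=1$ and $|D(\la)|\le C(1+|\la|)^Ce^{|\re\la|}$. By Hadamard's theorem, $D(\la)=e^{c\la}$ for some real $c\le1$. For $\la>0$, since $a\ge0$,
\[
\vp\ge\frac{\sinh\la x}{\la},\quad\vp'\ge\la\vp,\qquad\psi\ge\frac{\sinh\la(1-x)}{\la},\quad-\psi'\ge\la\psi.
\]
Thus $D\ge2\la\vp\psi$. This gives $c=1$ and
\be\label{F3}
2\la P(x,\la)\tilde P(x,\la)\le1,\qquad\la>0.
\ee
In particular $Z\cap\tilde Z=\emptyset$. As $2\la\tilde P\ge1-e^{-2\la(1-x)}$, \eqref{F3} also shows that $P(x,\la)$ is bounded as $\la\to+\infty$. If $\tau(x)\le0$, then $P(x,\cdot)$ is a polynomial by (a), so it is the constant $P(x,0)=x$. The same holds for $\tilde P$. Finally, if $a$ had finite mass, \eqref{G} applied from each end would give $D(\la)=O(e^\la/\la)$ as $\la\to+\infty$. \qed

\begin{lem}\label{lem2}
Let $a$ be matched and let $0<y<x<z<1$. If $a$ has no atom of mass $2$ in $(y,z)$, then $\tau(x)\le2y$ or $\tilde\tau(x)\le2(1-z)$.
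\end{lem}
\noindent{\em Proof of Lemma \ref{lem2}.} Let $\la=-s$ and $l=z-y$. Let $f,\tilde f$ be the solutions of \eqref{E} on $(y,z)$ with $f(y)=1$, $f'(y+)=s$ and $\tilde f(z)=1$, $\tilde f'(z-)=-s$. The function $g(t)=e^{-s(t-y)}f(t)$ solves
\[
g(t)=1-\frac12\int_{(y,t)}\big(1-e^{-2s(t-r)}\big)g(r)\,da(r),
\]
and
\[
[f,\tilde f]=f'(z-)+sf(z)=2se^{sl}\Big(1-\frac12\int_{(y,z)}g\,da\Big).
\]
The $n$-th term of the Neumann series for $g$ is bounded by $a((y,z))^n/n!$. Hence $|f(x)|\le Ce^{s(x-y)}$, and likewise $|\tilde f(x)|\le Ce^{s(z-x)}$. By dominated convergence, as $s\to\infty$,
\[
1-\frac12\int_{(y,z)}g\,da\ \to\ \sum_{n\ge0}\Big(-\frac12\Big)^na^{\otimes n}\{y<t_1<\dots<t_n<z\}
=e^{-\frac12a_c((y,z))}\prod_{y<t<z}\Big(1-\frac{a(\{t\})}2\Big),
\]
where $a_c$ is the nonatomic part of $a$. This limit is not zero, so that $|[f,\tilde f]|\ge e^{sl}$ for large $s$.

We use $\lesssim$ for an inequality that holds for large $s$ up to a factor $Cs^C$. Write $\vp=c_1f+c_2\tilde f$ and $\psi=\tilde c_1\tilde f+\tilde c_2f$. Evaluating $[\vp,f]$ at $y$ and $[\psi,\tilde f]$ at $z$, we infer from \eqref{F2} that
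\[
|c_2|\lesssim e^{s(y-l)},\qquad|\tilde c_2|\lesssim e^{s(1-z-l)}.
\]
Since $e^{-s}=D(-s)=(c_1\tilde c_1-c_2\tilde c_2)[f,\tilde f]$, it follows that
\[
|c_1\tilde c_1|\lesssim e^{-s(1+l)}+e^{s(1-3l)}\lesssim e^{s(1-3l)}.
\]
On the other hand,
\[
|P(x,-s)|\lesssim|c_1|e^{s(2x-y)}+e^{2sy},\qquad
|\tilde P(x,-s)|\lesssim|\tilde c_1|e^{s(1-2x+z)}+e^{2s(1-z)}.
\]
The product of the first terms on the two right-hand sides is $|c_1\tilde c_1|e^{s(1+l)}\lesssim e^{2sy}e^{2s(1-z)}$. So for each large $s$, either $|P(x,-s)|\lesssim e^{2sy}$ or $|\tilde P(x,-s)|\lesssim e^{2s(1-z)}$. One of these holds along a sequence $s_n\to\infty$ that avoids the two exceptional sets in (b), and the lemma follows. \qed

\begin{lem}\label{lem3}
A matched damping without an atom of mass $2$ is equal to $2/x$ or to $2/(1-x)$.
\end{lem}
\noindent{\em Proof of Lemma \ref{lem3}.} Letting $y\to0$ and $z\to1$ in Lemma \ref{lem2}, and using Lemma \ref{lem1}, we see that $(0,1)$ is the disjoint union of the closed sets $Z$ and $\tilde Z$. One of them is thus the whole interval. If $Z=(0,1)$, then $\vp=xe^{\la x}$, and \eqref{E} gives $a=2/x$. The other case is symmetric. \qed

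\medskip
We return to the proof of Theorem \ref{thm2}. Assume (ii), and suppose that $a(\{x_0\})=2$ for some $x_0$. By symmetry we may take $x_0\le1/2$. We look for a contradiction.

Apply \eqref{W1} to the function $u$ equal to $\sinh(s(x_0-|x-x_0|))$ on $[0,2x_0]$ and to $0$ elsewhere. The right-hand side is $\sinh(2sx_0)$, and $2u(x_0)^2=\cosh(2sx_0)-1$. Thus $\int_{x\ne x_0}u^2da\le1$ for all $s$, whence
\be\label{F4}
a=2\delta_{x_0}\quad\text{on }(0,2x_0).
\ee
By Lemma \ref{lem1}, $a$ has infinite mass near $1$. The mirror image of \eqref{F4} then excludes atoms of mass $2$ in $[1/2,1)$. There cannot be two of them in $(0,1/2)$, by \eqref{F4} applied to the rightmost one. Hence $x_0$ is the only one.

Let $x_*=\inf(\tilde Z\cap(x_0,1))$, with $x_*=1$ if this set is empty. Lemma \ref{lem2} with $y=x_0$ and $z\to1$ gives $\tau(x)\le2x_0$ for $x_0<x<x_*$. By \eqref{G}, $|\la P(x,\la)|\le e^{a((0,x])}$ on $i\R$. Setting $\Pi(x,s)=2se^{-2sx_0}P(x,-s)$, we obtain from \eqref{F4} and (a) that
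\be\label{F5}
\Pi(x_0,s)=1-e^{-2sx_0},\qquad|\Pi(x,s)|\le2e^{a((0,x])}\quad\text{for }x_0<x<x_*.
\ee
From now on $\la=-s<0$. We have $\vp>0$ on $(0,1)$, for if $\vp(y)=0$, then $\vp\mathbf 1_{(0,y)}$ would give equality in \eqref{W1}. Therefore, by \eqref{R},
\be\label{F6}
e^{sx}(\vp'-s\vp)(x)=1-s\int_{(0,x]}P\,da\le2-e^{2sx_0},\qquad x_0\le x<1.
\ee

{\em Case 1: $x_*<1$.} Then $x_*\in\tilde Z$. The Wronskian of the string restricted to $(x_*,1)$ is $\psi(x_*,\la)=(1-x_*)e^{\la(1-x_*)}$, which has no zero. After an affine change of variable, which preserves masses, the restriction of $a$ to $(x_*,1)$ is thus matched. It has finite mass near $x_*$, so Lemma \ref{lem3} gives $a=2/(1-x)$ and $\psi=(1-x)e^{\la(1-x)}$ on $(x_*,1)$. Computing $D$ at $x_*$, we get
\[
1=e^sD(-s)=(1-x_*)e^{sx_*}(\vp'-s\vp)(x_*)+P(x_*,-s).
\]
By \eqref{F5}, extended to $x_*$ by continuity, and by \eqref{F6}, the right-hand side is at most $(1-x_*)(2-e^{2sx_0})+Ce^{2sx_0}/s$. This is negative for large $s$, a contradiction.

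{\em Case 2: $x_*=1$.} We shall show that $a$ has finite mass. Multiply \eqref{F6} by $e^{-2sx}$, so that its left-hand side becomes $(e^{-sx}\vp)'$, and integrate over $(x,x+1/s)$. Since $\vp>0$, this gives $\Pi\ge(1-e^{-2})(1-2e^{-2sx_0})$. Together with \eqref{F5}, we have on each compact subset of $[x_0,1)$
\be\label{F7}
\tfrac12\le\Pi(x,s)\le C\qquad\text{for large }s.
\ee
The function $F=e^{-sx}(\vp'+s\vp)=e^{-2sx}P_x$ satisfies
\be\label{F8}
dF=-\tfrac12e^{2s(x_0-x)}\Pi\,da.
\ee
It is therefore nonincreasing. Integrating $P_x=e^{2sx}F$ over $(x-1/s,x)$ and over $(x,x+1/s)$, and using \eqref{F7}, we find that $F(x)=O(e^{2s(x_0-x)})$ for each fixed $x\in(x_0,1)$.

Consider the following assertion: $kx_0<1$ and, for all $s>0$,
\be\label{F9}
F(kx_0)=e^{-2skx_0},\qquad\Pi(kx_0,s)=k(1-e^{-2sx_0}).
\ee
It holds for $k=1$ by \eqref{F4}. If it holds for some $k$, then \eqref{F8} gives, for $kx_0<x<1$,
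\be\label{F10}
\frac12\int_{(kx_0,x]}e^{2s((k+1)x_0-y)}\Pi(y,s)\,da(y)=1+O\big(e^{2s((k+1)x_0-x)}\big).
\ee
When $x\le(k+1)x_0$, \eqref{F7} and \eqref{F10} show that $\int_{(kx_0,x)}e^{2s(x-y)}da(y)$ stays bounded as $s\to\infty$. Hence $a=0$ on $(kx_0,\min\{(k+1)x_0,1\})$. If $(k+1)x_0\ge1$, then $a$ has finite mass.

Otherwise $F$ is constant on $[kx_0,(k+1)x_0)$, and integrating $P_x$ gives $\Pi((k+1)x_0,s)=(k+1)(1-e^{-2sx_0})$. Taking $x>(k+1)x_0$ and $s\to\infty$ in \eqref{F10}, we get $a(\{(k+1)x_0\})=2/(k+1)$ by dominated convergence. Then \eqref{F8} yields \eqref{F9} for $k+1$.

The induction must stop after finitely many steps. Thus $a$ has finite mass, which contradicts Lemma \ref{lem1}.

Consequently $a$ has no atom of mass $2$, and (iii) follows from Lemma \ref{lem3}.
\end{proof}

Since Theorem \ref{thm2} covers all measures, it also determines the limiting shape of any efficient damping.

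\begin{thm}\label{thm3}
Let $(a_n)$ be a sequence of dampings with $\omega(a_n)\to\infty$. After replacing some of the $a_n$ by their mirror images, we have
\[
\int\chi\,da_n\to\int_0^1\chi(x)\frac2x\,dx\qquad\forall\chi\in C_c(0,1).
\]
\end{thm}
\begin{proof}
By \eqref{W2}, the sequence is relatively compact for vague convergence. It suffices to show that the limit $a$ of any convergent subsequence is $2/x$ or $2/(1-x)$. Given $s>0$, \eqref{W1} reads $0\le K_{a_n}\le s^{-1}I+sL$ for large $n$. By the density of $C_c^\infty(0,1)$ in $H^1_0$, we infer that $V_a=H^1_0$, that $K_{a_n}\to K_a$ weakly, and that $K_a$ satisfies the same inequalities.

Let $E_s$ be the spectral projection of $L$ on its eigenvalues larger than $s^{-2}$. It has finite rank, and $\|K_{a_n}^{1/2}(I-E_s)\|^2\le2/s$. Hence $\|K_{a_n}-E_sK_{a_n}E_s\|\le Cs^{-1/2}$ for large $n$, and likewise for $K_a$. It follows that $K_a$ is compact and that $K_{a_n}\to K_a$ in norm. Proposition \ref{prop1}\,(iii) gives $\omega(a)=\infty$, and Theorem \ref{thm2} applies.
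\end{proof}

\section{Rapid decay with a bounded damping}
\begin{thm}\label{thm4}
For every large enough $\rho$, there is a function $a\ge0$ of bounded variation on $[0,1]$ such that $\omega(a)\ge\rho$ and
\be\label{cost}
\|a\|_{L^p}\le C_p\big(\rho^{3-2/p}+\rho^{4-4/p}\big),\qquad1<p\le\infty,
\ee
where $C_p$ depends only on $p$.
\end{thm}

To reach the rate $\rho$, the damping $2/(x+c)$ has to follow the singular profile down to a distance $c$ exponentially small in $\rho$. We avoid this by giving the two ends different tasks. The end $x=0$ is made transparent, up to an exponentially small error, for the frequencies $O(\rho^3)$ only. The higher frequencies are absorbed by a thin layer at $x=1$.

The wave sent back by the end $x=0$ will be measured by
\be\label{eta}
\eta=x^2\Big(\frac{\vp'}{\vp}-\la-\frac1x\Big),
\ee
which is $-xd/u$ in the notation \eqref{I4}. Where $a=2/x+\beta(x)/x^2$ and $\vp\ne0$, equation \eqref{E} becomes
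\be\label{Ric}
\eta'=\la\beta-2\la\eta-\frac{\eta^2}{x^2}.
\ee

\subsection{An end which is transparent on a band}
We first work on the half-line, and tune $\beta$ so as to cancel $\eta$ for small $\la$. The study of a Riccati equation in a Hardy space comes from layer stripping \cite{SWG}. The factor $\zeta^N$ below is a maximally flat filter, as used in circuit design.

\begin{prop}\label{prop2}
There are constants $\delta\in(0,1)$ and $C>0$ with the following property. Let $N$ be a large integer, $\kappa=\delta/N$ and $X=N/\kappa$. There is a real function $\beta\in H^1(1,\infty)$ with $|\beta(x)|\le x$ such that, for the damping
\[
\hat a(x)=\Big(\frac2x+\frac{\beta(x)}{x^2}\Big)\mathbf 1_{(1,\infty)}(x),
\]
the solution of \eqref{E} with $\vp(0)=0$, $\vp'(0)=1$ satisfies $\vp(X)\ne0$ and
\be\label{B1}
\Big|\frac{\vp'(X)}{\vp(X)}-\la-\frac1X\Big|\le Ce^{-N}\qquad\text{whenever }|\la|\le\frac\kappa3,\quad-\frac1X\le\re\la\le0.
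\ee
\end{prop}
\begin{proof}
Below, $C$ and $C_1$ denote absolute constants. Let $U=\{\re\la<\kappa/2\}$. For $h$ holomorphic in $U$, set
\[
\|h\|=\|h\|_\infty+\|h\|_2,\qquad\|h\|_\infty=\sup_U|h|,\qquad\|h\|_2^2=\sup_{r<\kappa/2}\int_\R|h(r+i\xi)|^2d\xi.
\]
Let $\cB$ be the real Banach space of those $h$ with $\|h\|<\infty$, $h(0)=0$ and $h(\bar\la)=\overline{h(\la)}$. Let $w(x)=e^{\kappa(x-1)}$ and $\cX=L^2((1,\infty),w^2x^{-2}dx)$.

{\em Step 1. The linear term.} Let $h\in\cB$. Then $h/\la$ lies in the Hardy space $H^2(U)$. By the Paley--Wiener theorem, there is a real function $\beta$, with $\gamma:=w\beta\in L^2(1,\infty)$, such that $h(\la)=g(1,\la)$, where
\[
g(x,\la)=-\la\int_x^\infty e^{2\la(y-x)}\beta(y)\,dy.
\]
By Plancherel's theorem on $\partial U$, the extension of $\gamma$ by zero belongs to $H^1(\R)$, and
\be\label{B2}
\|h\|_2^2=\frac\pi4\big(\kappa^2\|\gamma\|_{L^2}^2+\|\gamma'\|_{L^2}^2\big).
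\ee
In particular $\beta\in H^1(1,\infty)$, $\beta(1)=0$, and
\be\label{B3}
|\beta(x)|\le|\gamma(x)|\le2\sqrt x\,\|h\|.
\ee
Integrations by parts give the two formulas
\begin{align*}
g(x,\la)&=\tfrac12\beta(x)+\tfrac12\int_x^\infty e^{2\la(y-x)}\beta'(y)\,dy,\\
e^{2\la(x-1)}g(x,\la)&=h(\la)+\tfrac12e^{2\la(x-1)}\beta(x)-\tfrac12\int_1^xe^{2\la(y-1)}\beta'(y)\,dy.
\end{align*}
By the first one, $g(x,\cdot)$ is a constant plus a function of $H^2(U)$, so it is the Poisson integral of its boundary values. These are estimated by the second one, since $|e^{2\la(x-1)}|=w(x)$ on $\partial U$ and $w\beta'=\gamma'-\kappa\gamma$. Thus, for all $\la\in U$,
\[
w(x)|g(x,\la)|\le\|h\|_\infty+\int_1^x(|\gamma'|+\kappa|\gamma|)\,dy.
\]
From \eqref{B2} and the inequalities of Hardy and of Cauchy--Schwarz, we infer that
\be\label{B4}
\|g(\cdot,\la)\|_\cX\le4\|h\|,\qquad w(x)|g(x,\la)|\le2\sqrt x\,\|h\|.
\ee

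{\em Step 2. A solution of \eqref{Ric} that vanishes at infinity.} For $\la\in U$, let
\[
B(\eta_1,\eta_2)(x)=\int_x^\infty e^{2\la(y-x)}\eta_1(y)\eta_2(y)\frac{dy}{y^2}.
\]
Since $|e^{2\la(y-x)}|\le w(y)/w(x)$ and $w\ge1$, we have
\be\label{B5}
\|B(\eta_1,\eta_2)\|_\cX\le\sup_{x\ge1}w(x)|B(\eta_1,\eta_2)(x)|\le\|\eta_1\|_\cX\|\eta_2\|_\cX.
\ee
Let $\|h\|\le1/32$. The map $\eta\mapsto g+B(\eta,\eta)$ sends the ball $\|\eta\|_\cX\le1/4$ into itself, with Lipschitz constant $1/2$. Its fixed point $\eta_h(\cdot,\la)$ solves \eqref{Ric}, and
\[
\|\eta_h\|_\cX\le8\|h\|,\qquad\|\eta_{h_1}-\eta_{h_2}\|_\cX\le8\|h_1-h_2\|.
\]
It is holomorphic in $\la\in U$, as a uniform limit of the Picard iterates, and it vanishes for $\la=0$. We have $\eta_h(1,\la)=h(\la)+q_h(\la)$, where $q_h=B(\eta_h,\eta_h)(1)$. The function $q_h$ is holomorphic in $U$ and real on the real axis, $q_h(0)=0$, and by \eqref{B5}
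\be\label{B6}
\|q_h\|_\infty\le64\|h\|^2,\qquad\|q_{h_1}-q_{h_2}\|_\infty\le64(\|h_1\|+\|h_2\|)\|h_1-h_2\|.
\ee

{\em Step 3. Matching at $x=1$.} On $[0,1]$ we have $\vp=\la^{-1}\sinh\la x$. The function $\eta$ in \eqref{eta} therefore satisfies
\[
\eta(1)=\frac{\theta}{1-\theta},\qquad\text{where }\theta(\la)=1-\int_0^1e^{2\la y}dy.
\]
Consequently
\be\label{B7}
\eta(1)-\eta_h(1)=\frac{G(h)-h}{1-\theta},\qquad G(h):=\theta\,(1+h+q_h)-q_h.
\ee
We want $G(h)-h$ to be very small near $\la=0$. Let $\zeta=\la/(\la-\kappa)$ and $k=1-\zeta^N$. In $U$ we have $|\zeta|\le1$, hence $|k|\le2$ and
\[
|k|\le N|1-\zeta|=\frac{\delta}{|\la-\kappa|}\le\frac\delta{|\la|}.
\]
Also $|\theta|\le C\min\{1,|\la|\}$ in $U$. It follows that $\|k\|\le C$ and $\|k\theta\|\le C_1\delta$. By \eqref{B6}, the map $h\mapsto kG(h)$ takes its values in $\cB$ and satisfies
\[
\|kG(h)\|\le C_1\delta\,(1+\|h\|+64\|h\|^2)+C\|h\|^2.
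\]
On the ball $\|h\|\le2C_1\delta$, its Lipschitz constant is at most $C\delta$. We fix $\delta$, independently of $N$, so small that $2C_1\delta\le1/32$ and that this map is a contraction of the ball into itself. Let $h$ be its fixed point and $\beta$ the corresponding function. Then $|\beta(x)|\le x$ by \eqref{B3}, and
\be\label{B8}
G(h)-h=\zeta^NG(h).
\ee

{\em Step 4. Conclusion.} Let $\la$ be as in \eqref{B1}. Then $|\zeta|\le1/3$ and $|\theta|\le1/3$. By \eqref{B7}-\eqref{B8}, the difference $v=\eta-\eta_h$ satisfies $|v(1)|\le Ce^{-N}$. Moreover,
\[
v'=-2\la v-\frac{2\eta_h+v}{x^2}\,v,\qquad\int_1^\infty\frac{|\eta_h|}{x^2}\,dx\le\frac14,\qquad|\re\la|\,X\le1.
\]
Thus $|v(x)|\le e^4|v(1)|$ as long as $x\le X$ and $|v|\le1$. For large $N$, this bound therefore holds on all of $[1,X]$. In particular $\eta$ stays finite, so $\vp$ does not vanish there. Finally, \eqref{B4} and \eqref{B5} give $|\eta_h(X)|\le C\sqrt X/w(X)\le C\sqrt Xe^{-N}$. Dividing by $X^2$, we obtain \eqref{B1}.
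\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
Let $\Gamma$ be a large absolute constant, to be fixed in Step 3. The symbol $o(1)$ refers to $\rho\to\infty$ with $\Gamma$ fixed, and is uniform in $\la$. Set
\[
N=\lceil3\rho\rceil,\qquad\epsilon=\frac1{32\rho^2},\qquad H=256\rho^3,\qquad\Lambda=\Gamma H,\qquad\ell=\frac{\kappa}{3\Lambda},\qquad x_1=\ell X=\frac N{3\Lambda},
\]
where $\kappa$, $X$ and $\hat a$ are given by Proposition \ref{prop2}. Thus $\ell$ is of order $\rho^{-4}$ and $x_1$ is of order $\rho^{-2}$. We define
\[
a(x)=\begin{cases}\ell^{-1}\hat a(x/\ell)&\text{if }0\le x<x_1,\\[2pt]
2/x+b(x)&\text{if }x_1\le x\le1,\end{cases}
\qquad\text{where }b(x)=He^{-(1-x)/\epsilon}.
\]
This function has bounded variation. It vanishes on $(0,\ell)$, and $1/x\le a\le3/x$ on $(\ell,x_1)$. Hence $\|a\|_{L^p}\le C_p\ell^{1/p-1}+H\epsilon^{1/p}$, which gives \eqref{cost}.

Let $\vp$ solve \eqref{E} with $\vp(0)=0$, $\vp'(0)=1$. Since $A_a^{-1}$ is compact, $\sigma(A_a)$ is the set of zeros of $\vp(1,\la)$, and it lies in $\{\re\la\le0\}$. We fix $\la$ with $-\rho\le\re\la\le0$ and prove that $\vp(1)\ne0$. By conjugation, we may assume that $\im\la\ge0$.

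\medskip
{\em Step 1. The frequencies $|\la|\le\Lambda$.} Since $\rho x_1\le1$, Proposition \ref{prop2} applies to $\ell\la$. After scaling, it gives $|\eta(x_1)|\le C\ell^{-1}e^{-3\rho}$. Let $x_2=1-\rho^{-3/2}$. On $[x_1,x_2]$, $\eta$ solves \eqref{Ric} with $\beta=x^2b$. As long as $|\eta|\le x_1$, we have $\int_{x_1}^x|\eta|y^{-2}dy\le1$, and Duhamel's formula gives
\[
|\eta(x)|\le e\Big(e^{2\rho}|\eta(x_1)|+\Lambda\int_{x_1}^xe^{2\rho(x-y)}b(y)\,dy\Big)
\le C\big(\ell^{-1}e^{-\rho}+\Lambda\epsilon He^{-32\sqrt\rho}\big).
\]
The right-hand side is $o(1)\,x_1$, so the estimate holds up to $x_2$. We may thus normalize $\vp$ by $\vp(x_2)=1$, and then $\vp'(x_2)=\la+\nu$ with $\nu=1+o(1)$.

Suppose that $\vp(1)=0$. Multiplying \eqref{E} by $\bar\vp$ and integrating over $I=(x_2,1)$, we obtain
\be\label{C1}
\int_I|\vp'|^2+\nu+\la\Big(|\vp(x_2)|^2+\int_Ia|\vp|^2\Big)+\la^2\int_I|\vp|^2=0.
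\ee

Assume first that $\im\la\le1$, so that $|\la|\le2\rho$. We have $|\vp(x)|^2\le(1-x)\int_I|\vp'|^2$ on $\bar I$, and $\int_I(1-x)b\le H\epsilon^2=1/(4\rho)$. The last two terms in \eqref{C1} are then bounded in modulus by
\[
\Big[2\rho\Big(|I|+2|I|^2+\frac1{4\rho}\Big)+4\rho^2|I|^2\Big]\int_I|\vp'|^2=\Big(\frac12+o(1)\Big)\int_I|\vp'|^2.
\]
The real part of the left-hand side of \eqref{C1} is therefore positive, a contradiction.

Assume now that $\im\la>1$. The imaginary part of \eqref{C1}, divided by $\im\la$, gives
\be\label{C2}
1+o(1)=\int_I(-2\re\la-a)|\vp|^2\le2\rho\int_{I'}|\vp|^2,\qquad I'=\{x\in I;\ b(x)\le2\rho\}.
\ee
The set $I'$ is an interval starting at $x_2$, on which $a\le2\rho+4$. Since $R_+(x_2)=2\la+\nu$, $R_-(x_2)=-\nu$ and $\rho|I|=o(1)$, \eqref{G} shows that $|\vp|\le3$ on $I'$. The right-hand side of \eqref{C2} is then $o(1)$, which is again a contradiction.

\medskip
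{\em Step 2. The Riemann invariants at $x_1$.} Let $E=|R_+|^2+|R_-|^2$ and $J=|R_+|^2-|R_-|^2$. By \eqref{R},
\[
J'=2(\re\la)E+a|R_++R_-|^2,\qquad E'=(2\re\la+a)J,\qquad J(0)=0.
\]
Let $E_*=\max_{[0,x_1]}E$. On $[0,x_1]$ we get $J(x)\ge-2\rho xE_*$ and then, as $xa\le3$, $E'\ge-8\rho E_*$. Hence $E(x_1)\ge(1-8\rho x_1)E_*$ and $J(x_1)\ge-2\rho x_1E_*$. Since $\rho x_1=o(1)$, we conclude that
\be\label{C3}
|R_-(x_1)|\le(1+o(1))\,|R_+(x_1)|.
\ee

\medskip
{\em Step 3. The frequencies $|\la|\ge\Lambda$.} We use the Liouville--Green method along complex paths (see \cite[Chapter 6]{Olver}). Let $\Delta$ be the closed square with vertices $x_1$, $1$ and $z_\pm=\frac12(1+x_1)\pm\frac i2(1-x_1)$. The function $a(z)=2/z+He^{-(1-z)/\epsilon}$ is holomorphic near $\Delta$. For large $\rho$ we have $2/x_1\le H$, so that $|a|\le2H$ on $\Delta$ and $\int|a'||dz|\le3H$ along each side.

Let $Q=\la\sqrt{1+a/\la}$. With absolute constants in the $O(\cdot)$, we have
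\be\label{C4}
Q=\la+\frac a2\big(1+O(\Gamma^{-1})\big)\ \text{ on }\Delta,\qquad\int\Big|\frac{Q'}{2Q}\Big||dz|=O(\Gamma^{-1})\ \text{ along each side}.
\ee
For large $\Gamma$ it follows that $\im Q>|\re Q|$ on $\Delta$. The substitution $\vp=Q^{-1/2}(y_++y_-)$, $\vp'=Q^{1/2}(y_+-y_-)$ turns \eqref{E} into
\be\label{C5}
y_\pm'=\pm Qy_\pm+\frac{Q'}{2Q}\,y_\mp,
\ee
whose solutions are holomorphic on $\Delta$.

Along the two sides leaving $z_+$ we have $dz=(\pm1-i)dt$ with $dt>0$, so $\re\int_{z_+}^zQ$ increases. Consider the solution of \eqref{C5} equal to $(1,0)$ at $z_+$, multiplied by $\exp(-\int_{z_+}^zQ)$. Along each of these sides, it solves a Volterra system whose kernel is bounded by $|Q'/2Q|$. By \eqref{C4}, it equals $(1,0)+O(\Gamma^{-1})$ both at $x_1$ and at $1$. We argue in the same way from $z_-$, where $\re\int_{z_-}^zQ$ decreases, with the data $(0,1)$. After normalization, we obtain two solutions $Y_\pm$ of \eqref{C5} such that, with $\Theta=\int_{x_1}^1Q\,dx$,
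\begin{align*}
Y_+(x_1)&=(1,0)+O(\Gamma^{-1}),&Y_+(1)&=e^{\Theta}\big((1,0)+O(\Gamma^{-1})\big),\\
Y_-(x_1)&=(0,1)+O(\Gamma^{-1}),&Y_-(1)&=e^{-\Theta}\big((0,1)+O(\Gamma^{-1})\big).
\end{align*}
Since $H\epsilon=8\rho$, we have $\int_{x_1}^1a\ge7\rho$, and \eqref{C4} gives $\re\Theta\ge\rho$ for large $\Gamma$.

Write the vector $(y_+,y_-)$ associated with $\vp$ as $c_+Y_++c_-Y_-$. At $x_1$,
\[
2Q^{1/2}y_\pm=Q\vp\pm\vp'=R_\pm+O(\Gamma^{-1})(|R_+|+|R_-|).
\]
By \eqref{C3}, $|y_-(x_1)|\le2|y_+(x_1)|$ for large $\Gamma$. Hence $c_+\ne0$ and $|c_-|\le3|c_+|$. Therefore
\[
Q(1)^{1/2}\vp(1)=c_+e^\Theta\big(1+O(\Gamma^{-1})+O(e^{-2\rho})\big).
\]
Fixing $\Gamma$ large enough, and then taking $\rho$ large, we get $\vp(1)\ne0$. Together with Step 1, this proves Theorem \ref{thm4}. \qed

\section{Sharpness of the estimate \eqref{cost}}
The term $\rho^{3-2/p}$ in \eqref{cost} comes from a layer of mass of order $\rho$ and width of order $\rho^{-2}$. We now show that every damping with rate $\rho$ contains such a layer. The large eigenvalues require a total mass of order $\rho$, and \eqref{W2} pushes this mass to the ends.

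\begin{prop}\label{prop3}
Let $a\in L^1(0,1)$, $a\ge0$, and $\omega=\omega(a)$. Then
\be\label{S1}
\omega\le\frac12\int_0^1a\,dx.
\ee
If $\omega$ is larger than some absolute constant, then
\be\label{S2}
\int_{\{\min(x,1-x)\le32\omega^{-2}\}}a\,dx\ge\omega,
\ee
and consequently $\|a\|_{L^p}\ge\frac1{64}\,\omega^{3-2/p}$ for $1<p\le\infty$.
\end{prop}
\begin{proof}
Inequality \eqref{S1} is in \cite{CZ} for dampings of bounded variation. We check it for $a\in L^1$. Let $\vp$ solve \eqref{E} with $\vp(0)=0$, $\vp'(0)=1$. Let $m(x)=\frac12\int_0^xa$ and $r_\pm=e^{\mp(\la x+m)}R_\pm$. By \eqref{R},
\[
r_\pm'=\pm\frac a2\,e^{\mp2(\la x+m)}r_\mp,\qquad r_\pm(0)=\pm1.
\]
When $\la$ stays in a vertical strip, the functions $r_\pm$ are uniformly bounded and equicontinuous. By Ascoli's theorem and the Riemann--Lebesgue lemma, $r_\pm(1)\to\pm1$ uniformly in the strip as $\im\la\to\infty$. Thus $\la\vp(1,\la)=\sinh(\la+m(1))+o(1)$. Rouch\'e's theorem gives eigenvalues $-m(1)+in\pi+o(1)$ as $n\to\infty$, and \eqref{S1} follows.

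For large $\omega$, pick $t=2^{-j}$ with $16\omega^{-2}\le t<32\omega^{-2}$. Summing \eqref{W2} over dyadic intervals, we get
\[
\int_t^{1-t}a\,dx\le12j+\frac8{t\omega}\le12j+\frac\omega2\le\omega,
\]
since $j=O(\log\omega)$. With \eqref{S1}, this yields \eqref{S2}. By H\"older's inequality, $\omega\le(64\omega^{-2})^{1-1/p}\|a\|_{L^p}$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) is contained in Theorem \ref{thm2}. The upper bounds in (iii) follow from Proposition \ref{prop3}. The lower bounds follow from Theorem \ref{thm4}, since $4-4/p\le3-2/p$ exactly when $p\le2$.

For (ii), take a maximizing sequence $(a_n)$. We may assume that it converges weakly in $L^p$ (weakly-$*$ if $p=\infty$) to some $a\ge0$ with $\|a\|_{L^p}\le M$. As $H^1_0$ is compactly embedded in $C([0,1])$, $K_a$ is compact and $K_{a_n}\to K_a$ in norm. By Proposition \ref{prop1}\,(iii), $a$ is optimal. Finally $\omega_p(M)\to\infty$ as $M\to\infty$, so Theorem \ref{thm3} applies to the optimal dampings.
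\end{proof}

\begin{Rk}
1. For large $M$, an optimal damping is thus close to $2/x$ or $2/(1-x)$ inside the interval, in the vague sense, and it has the boundary layer \eqref{S2}. The single family constructed in Section 4 has the optimal order for all $p\in(1,2]$ at once.

2. For $p>2$, the norm of that family is dominated by the transparent end rather than by the layer. We do not know whether this extra cost is necessary, that is, what the true exponent in \eqref{I6} is.

3. The sign condition $a\ge0$ is used throughout Section 3. Our classification does not cover dampings that change sign.
\end{Rk}

\end{document}
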